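# Every graph or its complement is polynomially reconstructible

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polynomial reconstruction problem, raised by Cvetković in 1973, asks whether the characteristic polynomials of the vertex-deleted subgraphs of a graph on $n\geq 3$ vertices determine its own characteristic polynomial. We prove that they do for every graph with at least half of all possible edges, and we give a reconstruction formula. In particular, the answer is positive for at least one graph in every complementary pair.

We also settle two variants for all graphs, in which one is additionally given either the characteristic polynomial of the complement or the polynomial deck of the complement. The proofs rest on an inequality for the diagonal of the resolvent.

*MSC:* 05C50, 05C60, 15A18. *Keywords:* polynomial deck, graph reconstruction, Perron vector, resolvent, Seidel matrix.

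**Contents**

1. Introduction
2. Results
3. A necessary condition for counterexamples — Proof of Theorem 2.4
4. A positivity criterion
5. Dense graphs — Proofs of Theorem 2.1 and its corollaries
6. Graphs with a spectral gap — Proof of Theorem 2.6

## 1. Introduction

The eigenvalues of a graph strongly constrain those of its vertex-deleted subgraphs. A long-standing question asks whether one can also go in the opposite direction.

To state it, let $G$ be a simple graph on the vertices $1,\ldots,n$, with adjacency matrix $\mathbf A$ and characteristic polynomial $\phi_G(x):=\det(x\mathbf I-\mathbf A)$. The *polynomial deck* of $G$ is the multiset
$$
\mathcal P(G):=\{\phi_{G-1},\ldots,\phi_{G-n}\}.
$$
We call $G$ *polynomially reconstructible* if $\mathcal P(H)=\mathcal P(G)$ implies $\phi_H=\phi_G$ for every graph $H$. The *polynomial reconstruction problem* asks whether all graphs with $n\geq3$ have this property. It was posed by Cvetković in 1973, and first studied by Gutman and Cvetković [2] and by Schwenk [5].

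The problem is a spectral counterpart of Ulam's reconstruction conjecture. Tutte [11] proved that $\phi_G$ can be recovered when the subgraphs $G-i$ themselves are given. Much less is known when only their polynomials are available. The answer is positive for regular graphs [2], for trees and graphs on at most ten vertices [1], for unicyclic graphs [7], and when no $G-i$ has an eigenvalue below $-2$ [8]. Sciriha and Stanić [6] survey these and other classes. More recently, Spier [10] obtained reconstruction results modulo $4$.

The closest earlier result is due to Hagos [3], and uses information about the complement $\overline G$. It recovers $\phi_G$ from the pairs $(\phi_{G-i},\phi_{\overline G-i})$; see also [10]. We show that whichever of $G$ and $\overline G$ has more edges needs no information about the other.

Since $\phi_G'=\sum_i\phi_{G-i}$, only the constant coefficient of $\phi_G$ is in question, and it suffices to locate one eigenvalue. For a regular graph, the degree is such an eigenvalue. For an irregular graph, the largest eigenvalue is an average of the degrees, weighted by the Perron vector. The entries of this vector can in turn be expressed through the deck, which leads to the following function.

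**Definition 1.1.** Let $d_i$ be the degree of vertex $i$. For real $t$ no smaller than any eigenvalue of any $G-i$, set
$$
\Phi_G(t):=\sum_{i=1}^n (t-d_i)\sqrt{\phi_{G-i}(t)}.
$$

The deck determines $\Phi_G$, and the largest eigenvalue of $G$ is always a zero of $\Phi_G$. Our main task is to exclude larger zeros. The difficulty is that vertices of large degree contribute negative terms, which can nearly cancel the positive ones.

We close the introduction with two small examples.

**Example 1.2.** The deck of the path on four vertices consists of two copies each of $x^3-2x$ and $x^3-x$. Hence,
$$
\Phi_G(t)=2(t-1)\sqrt{t^3-2t}+2(t-2)\sqrt{t^3-t},\qquad t\geq\sqrt2.
$$
Squaring shows that the only zero is $\lambda=(1+\sqrt5)/2$. Integrating the sum of the deck from $\lambda$ to $x$ gives $x^4-3x^2+1$, which is indeed the characteristic polynomial.

**Example 1.3.** The two graphs on two vertices have the same deck, so the assumption $n\geq3$ is needed. Nonnegativity of the adjacency matrix is also needed [9]. Changing the sign of one edge of a triangle preserves the deck, but changes the characteristic polynomial from $x^3-3x-2$ to $x^3-3x+2$.

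*Outline.* Section 2 states the results. Section 3 shows that any counterexample produces an additional zero of $\Phi_G$. Section 4 develops an inequality that excludes such zeros, which is applied in Sections 5 and 6.

## 2. Results

All graphs are finite and simple, and they need not be connected. We write $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ for the adjacency eigenvalues. The all-ones vector and matrix are denoted by $\mathbf 1$ and $\mathbf J$, and $\|\cdot\|$ is the Euclidean or operator norm.

### 2.1. Dense graphs

Our main result has no hypothesis other than a lower bound on the largest eigenvalue.

**Theorem 2.1.** *Every graph $G$ on $n\geq3$ vertices with $\lambda_1(G)\geq (n-1)/2$ is polynomially reconstructible.*

**Corollary 2.2.** *Every graph on $n\geq3$ vertices with at least $\frac12\binom n2$ edges is polynomially reconstructible. In particular, for every graph $G$ on $n\geq3$ vertices, at least one of $G$ and $\overline G$ is polynomially reconstructible.*

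For instance, this covers all self-complementary graphs with $n\geq 3$. The reconstruction is moreover explicit:

**Corollary 2.3.** *Under the assumptions of Theorem 2.1, let $\lambda$ be the largest zero of $\Phi_G$. Then $\lambda=\lambda_1(G)$ and*
$$
\phi_G(x)=\sum_{i=1}^n\int_\lambda^x\phi_{G-i}(s)\,ds.
$$

### 2.2. Reconstruction with information about the complement

The next two statements apply to graphs of every density.

**Theorem 2.4.** *Let $G$ and $H$ be graphs on $n\geq3$ vertices. If $\mathcal P(G)=\mathcal P(H)$ and $\phi_{\overline G}=\phi_{\overline H}$, then $\phi_G=\phi_H$.*

**Corollary 2.5.** *Let $G$ and $H$ be graphs on $n\geq3$ vertices. If $\mathcal P(G)=\mathcal P(H)$ and $\mathcal P(\overline G)=\mathcal P(\overline H)$, then $\phi_G=\phi_H$ and $\phi_{\overline G}=\phi_{\overline H}$.*

Corollary 2.5 strengthens the theorem of Hagos [3], since the two decks are given as separate multisets. One need not know which polynomials come from the same vertex. The recovered pair $(\phi_G,\phi_{\overline G})$ is the *generalized spectrum*, which Xiang [12] recently showed to determine almost every graph.

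### 2.3. Lower densities

Below the threshold of Theorem 2.1, the method still applies if the two largest eigenvalues are not too close.

**Theorem 2.6.** *Let $G$ be a graph on $n\geq3$ vertices with maximum degree $\Delta\geq1$. If*
$$
\lambda_1(G)-\lambda_2(G)\geq \frac{64\,n\Delta}{\lambda_1(G)^{3/2}},
$$
*then $G$ is polynomially reconstructible.*

In particular, a gap of $64p^{-3/2}\sqrt n$ suffices for graphs with average degree at least $pn$.

**Remark 2.7.** We do not resolve the polynomial reconstruction problem for all graphs. Our results show that both graphs in a counterexample must have largest eigenvalue below $(n-1)/2$ and violate the hypothesis of Theorem 2.6, and that their complements cannot be cospectral.

## 3. A necessary condition for counterexamples — Proof of Theorem 2.4

### 3.1. Preliminaries

The next two lemmas collect classical facts. We include the short proofs.

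**Lemma 3.1.** *Let $n\geq3$ and suppose that $\phi_{G-i}=\phi_{H-i}$ for every $i$. Then $\phi_G-\phi_H$ is constant, and every vertex has the same degree in $G$ as in $H$. In particular, $\Phi_G=\Phi_H$.*

*Proof.* The first claim follows from $\phi_G'=\sum_i\phi_{G-i}$. Write $e(\cdot)$ for the number of edges. The coefficient of $x^{n-3}$ in $\phi_{G-i}$ is $-e(G-i)$. The degrees are therefore determined by the relations $(n-2)e(G)=\sum_ie(G-i)$ and $d_i=e(G)-e(G-i)$. ∎

**Lemma 3.2.** *Let $\lambda:=\lambda_1(G)$ and $a_i:=\sqrt{\phi_{G-i}(\lambda)}$. Then $\operatorname{adj}(\lambda\mathbf I-\mathbf A)=aa^{\mathsf T}$ and $\Phi_G(\lambda)=0$.*

*Proof.* By the Perron–Frobenius theorem, $\lambda$ has a unit eigenvector $v$ with nonnegative entries. Diagonalizing $\mathbf A$ gives
$$
\operatorname{adj}(\lambda\mathbf I-\mathbf A)=\kappa\, vv^{\mathsf T}\quad\text{with}\quad \kappa:=\prod_{k\geq2}\bigl(\lambda-\lambda_k(G)\bigr)\geq0.
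$$
This also holds if $\lambda$ is repeated, as both sides then vanish. The diagonal entries on the left are the numbers $\phi_{G-i}(\lambda)$, so $a=\sqrt\kappa\,v$. Finally, $\Phi_G(\lambda)=\mathbf 1^{\mathsf T}(\lambda\mathbf I-\mathbf A)a=0$. ∎

### 3.2. Rephrasing with the resolvent

The following notation is used throughout the remainder of the paper. Given a graph $G$ and some $t>\lambda_1(G)$, let
$$
\mathbf M:=t\mathbf I-\mathbf A,\qquad \mathbf R:=\mathbf M^{-1},\qquad y_i:=\sqrt{\mathbf R_{ii}},\qquad F_G(t):=\sum_{i=1}^n(t-d_i)y_i. \tag{3.1}
$$
Both matrices are positive definite. The expansion $\mathbf R=\sum_{k\geq0}t^{-k-1}\mathbf A^k$ shows that $\mathbf R$ has nonnegative entries and that $\mathbf R_{ii}\geq1/t$. By Cramer's rule,
$$
\mathbf R_{ii}=\frac{\phi_{G-i}(t)}{\phi_G(t)}\qquad\text{and hence}\qquad \Phi_G(t)=\sqrt{\phi_G(t)}\,F_G(t). \tag{3.2}
$$

By a *counterexample* we mean two graphs on $n\geq3$ vertices with equal decks and different characteristic polynomials. These polynomials differ by a nonzero constant, so they have no common root. We always name the graphs $(G,H)$ so that $\lambda_1(G)<\lambda_1(H)$, and label the vertices so that $\phi_{G-i}=\phi_{H-i}$.

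**Proposition 3.3.** *Let $(G,H)$ be a counterexample and let $t:=\lambda_1(H)$. Then $F_G(t)=0$. Moreover, the adjacency matrix $\mathbf A_H$ of $H$ satisfies*
$$
\operatorname{adj}(t\mathbf I-\mathbf A_H)=\phi_G(t)\,yy^{\mathsf T}. \tag{3.3}
$$

*Proof.* Lemmas 3.1 and 3.2 give $\Phi_G(t)=\Phi_H(t)=0$. Since $\phi_G(t)>0$, it follows from (3.2) that $F_G(t)=0$. Further, (3.2) gives $\sqrt{\phi_{H-i}(t)}=\sqrt{\phi_G(t)}\,y_i$. Thus (3.3) is Lemma 3.2 applied to $H$. ∎

*Proof of Theorem 2.4.* Suppose that $(G,H)$ is a counterexample with $\phi_{\overline G}=\phi_{\overline H}$, and let $t:=\lambda_1(H)$. The complement of $G$ has adjacency matrix $\mathbf J-\mathbf I-\mathbf A$. The matrix determinant lemma therefore yields
$$
(-1)^n\phi_{\overline G}(-t-1)=\det(\mathbf M+\mathbf J)=\det\mathbf M+\mathbf 1^{\mathsf T}\operatorname{adj}(\mathbf M)\mathbf 1=\phi_G(t)\bigl(1+\mathbf 1^{\mathsf T}\mathbf R\mathbf 1\bigr).
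$$
The same computation for $H$, using $\phi_H(t)=0$ and (3.3), gives
$$
(-1)^n\phi_{\overline H}(-t-1)=\phi_G(t)\,(\mathbf 1^{\mathsf T}y)^2.
$$
Hence the entries of $\mathbf D:=yy^{\mathsf T}-\mathbf R$ sum to $1$. These entries are nonnegative, because positive definiteness implies $\mathbf R_{ij}\leq y_iy_j$.

On the other hand, $y^{\mathsf T}\mathbf M\mathbf 1=F_G(t)=0$, so $\mathbf D\mathbf M\mathbf 1=-\mathbf 1$. Thus, for every $i$,
$$
1=\sum_{j=1}^n\mathbf D_{ij}(d_j-t)\leq(n-1)\sum_{j=1}^n\mathbf D_{ij}.
$$
Summing over $i$ gives $n\leq n-1$, a contradiction. ∎

## 4. A positivity criterion

By Proposition 3.3, the remaining theorems will follow once we prove that $F_G(t)>0$ in the relevant range. We show here that this holds when the resolvent is the sum of a suitable rank-one matrix and a matrix with nearly constant diagonal.

Fix $G$ and $t>\lambda_1(G)$, and recall (3.1). Let $z\in\mathbb R^n$ have strictly positive entries, and set
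$$
w:=\mathbf Rz,\qquad \mathbf N:=\mathbf R-ww^{\mathsf T}. \tag{4.1}
$$
The entries of $w$ are then strictly positive as well. Throughout this section, we assume that there is some $q>0$ with
$$
\mathbf N_{ii}=q(1-\varepsilon_i)\quad\text{and}\quad 0\leq\varepsilon_i\leq\tfrac12\quad\text{for every }i. \tag{4.2}
$$
The deviation from a constant diagonal is measured by $V:=\sum_i\varepsilon_i^2$.

**Proposition 4.1.** *If $V\|\mathbf N\|\leq1/3$, then*
$$
F_G(t)\geq\mathbf 1^{\mathsf T}z-\frac{Vqn}{3}\cdot\frac{\mathbf 1^{\mathsf T}w}{\|w\|^2}.
$$

### 4.1. Summation by parts

We first rewrite $F_G(t)$ so that the cancellation between vertices takes place edge by edge. Orient every edge once, writing $i\to j$, in such a way that $w_i\geq w_j$. The second identity below is the standard ground state representation; see, e.g., [4].

**Lemma 4.2.** *For every $\psi\in\mathbb R^n$,*
$$
\sum_i(t-d_i)\psi_i=\sum_i z_i\frac{\psi_i}{w_i}+\sum_{i\to j}(w_i-w_j)\Bigl(\frac{\psi_j}{w_j}-\frac{\psi_i}{w_i}\Bigr), \tag{4.3}
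$$
$$
\psi^{\mathsf T}\mathbf M\psi=\sum_i z_i\frac{\psi_i^2}{w_i}+\sum_{i\to j}w_iw_j\Bigl(\frac{\psi_j}{w_j}-\frac{\psi_i}{w_i}\Bigr)^2. \tag{4.4}
$$

*Proof.* The equation $\mathbf Mw=z$ states that $t=z_i/w_i+\sum_{j\sim i}w_j/w_i$ for every $i$. Substitute this for $t$ on the left-hand sides and collect the terms belonging to each edge. ∎

Note that $y_i^2=w_i^2+q(1-\varepsilon_i)$. We compare $y_i$ with $f_i:=\sqrt{w_i^2+q}$, and write $r_{ij}:=w_i/w_j\geq1$ for an edge $i\to j$. By (4.2),
$$
w_i\leq y_i\leq f_i,\qquad y_i\geq f_i/\sqrt2,\qquad f_j\leq f_i\leq r_{ij}f_j\ \text{ for }i\to j. \tag{4.5}
$$
Our estimates involve three nonnegative quantities:
$$
\mathcal A:=q\sum_i\frac{z_i}{w_if_i},\qquad
\mathcal E:=q\sum_{i\to j}\frac{(r_{ij}-1)(r_{ij}^2-1)}{r_{ij}^2\,f_j},\qquad
\mathcal L:=q\sum_i\frac1{f_i}.
$$

### 4.2. Estimates for the vertices and edges

**Lemma 4.3.** *We have*
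$$
F_G(t)\geq\mathbf 1^{\mathsf T}z+\tfrac14\mathcal A+\tfrac18\mathcal E-\tfrac13V\mathcal L.
$$

*Proof.* Apply (4.3) with $\psi=y$. By (4.2) and (4.5),
$$
\frac{y_i}{w_i}=1+\frac{q(1-\varepsilon_i)}{w_i(y_i+w_i)}\geq1+\frac{q}{4w_if_i}.
$$
The sum over the vertices is hence at least $\mathbf 1^{\mathsf T}z+\mathcal A/4$.

Now fix an edge $i\to j$ and let $T_{ij}$ be its term in (4.3). Abbreviate $r:=r_{ij}$, $\rho:=(r-1)/r$, and $h:=ry_j+f_i$. By (4.5),
$$
\tfrac32f_i\leq h\leq2rf_j. \tag{4.6}
$$
Since $rw_j=w_i$ and $\varepsilon_j\leq1/2$,
$$
r^2y_j^2-f_i^2=q\bigl((1-\varepsilon_j)(r^2-1)-\varepsilon_j\bigr)\geq q\Bigl(\frac{r^2-1}{2}-\varepsilon_j\Bigr).
$$
Using $y_i\leq f_i$, we find that
$$
T_{ij}=\rho\,(ry_j-y_i)\geq\rho\,\frac{r^2y_j^2-f_i^2}{h}\geq\frac{q\rho(r^2-1)}{4h}+\frac{q\rho}{h}\Bigl(\frac{r^2-1}{4}-\varepsilon_j\Bigr).
$$
Here $r^2-1\geq2\rho$, so that
$$
\rho\Bigl(\frac{r^2-1}{4}-\varepsilon_j\Bigr)\geq\frac{\rho^2}{2}-\rho\varepsilon_j\geq-\frac{\varepsilon_j^2}{2}.
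$$
Combining this with both bounds in (4.6) gives
$$
T_{ij}\geq\frac q8\cdot\frac{(r-1)(r^2-1)}{r^2f_j}-\frac{q\,\varepsilon_j^2}{3f_i}.
$$
It remains to sum over the edges. Each ordered pair $(i,j)$ occurs at most once, so $q\sum_{i\to j}\varepsilon_j^2/f_i\leq V\mathcal L$. ∎

### 4.3. A Poincaré inequality

The error term $\mathcal L$ can be large when some entries of $w$ are very small, for instance at the end of a long pendant path. The next lemma shows that the positive terms $\mathcal A$ and $\mathcal E$ compensate for this.

**Lemma 4.4.** *We have*
$$
\mathcal L\leq qn\,\frac{\mathbf 1^{\mathsf T}w}{\|w\|^2}+\|\mathbf N\|\Bigl(\mathcal A+\frac98\mathcal E\Bigr).
$$

*Proof.* Let $\psi_i:=\sqrt{q/f_i}$, so that $\mathcal L=\|\psi\|^2$. For $0\leq s\leq1$, the Cauchy–Schwarz inequality gives
$$
(1-s^{3/2})^2=\frac94\Bigl(\int_s^1\sqrt x\,dx\Bigr)^2\leq\frac98(1-s)(1-s^2).
$$
Consider an edge $i\to j$ and let $r:=r_{ij}$. By (4.5), we have $r^{-1}\leq f_j/f_i\leq1$. Taking $s=1/r$ above therefore yields
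$$
w_iw_j\Bigl(\frac{\psi_j}{w_j}-\frac{\psi_i}{w_i}\Bigr)^2
=\frac{qr}{f_j}\Bigl(1-\frac1r\sqrt{f_j/f_i}\Bigr)^2
\leq\frac{qr}{f_j}\bigl(1-r^{-3/2}\bigr)^2
\leq\frac{9q}8\cdot\frac{(r-1)(r^2-1)}{r^2f_j}.
$$
Hence, by (4.4),
$$
\psi^{\mathsf T}\mathbf M\psi\leq\mathcal A+\tfrac98\mathcal E. \tag{4.7}
$$

Decompose $\psi=\psi^{\parallel}+\psi^{\perp}$ into a multiple of $w$ and a vector orthogonal to $w$. By Cauchy–Schwarz and $w_i\leq f_i$,
$$
\|\psi^{\parallel}\|^2=\frac{(w^{\mathsf T}\psi)^2}{\|w\|^2}\leq\frac{n}{\|w\|^2}\sum_i\frac{q\,w_i^2}{f_i}\leq qn\,\frac{\mathbf 1^{\mathsf T}w}{\|w\|^2}. \tag{4.8}
$$
For the other component, (4.1) gives $\mathbf R\psi^\perp=\mathbf N\psi^\perp$. Applying Cauchy–Schwarz to $\mathbf M^{1/2}\psi$ and $\mathbf M^{-1/2}\psi^\perp$ then shows that
$$
\|\psi^\perp\|^4=(\psi^{\mathsf T}\psi^\perp)^2\leq(\psi^{\mathsf T}\mathbf M\psi)\bigl((\psi^\perp)^{\mathsf T}\mathbf R\psi^\perp\bigr)\leq(\psi^{\mathsf T}\mathbf M\psi)\,\|\mathbf N\|\,\|\psi^\perp\|^2.
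$$
Thus $\|\psi^\perp\|^2\leq\|\mathbf N\|\,\psi^{\mathsf T}\mathbf M\psi$. Together with (4.7) and (4.8), this proves the claim. ∎

*Proof of Proposition 4.1.* By Lemma 4.4 and the assumption $V\|\mathbf N\|\leq1/3$,
$$
\frac{V\mathcal L}3\leq\frac{Vqn}{3}\cdot\frac{\mathbf 1^{\mathsf T}w}{\|w\|^2}+\frac{\mathcal A}9+\frac{\mathcal E}8.
$$
Substitute this in Lemma 4.3 and use that $\mathcal A\geq0$. ∎

## 5. Dense graphs — Proofs of Theorem 2.1 and its corollaries

### 5.1. Choosing the rank-one term

Let $G$ be a graph on $n\geq3$ vertices, and assume that $t>\lambda_1(G)$ and $t\geq(n-1)/2$. We take
$$
z:=\beta\mathbf 1\qquad\text{with}\qquad W:=\mathbf 1^{\mathsf T}\mathbf R\mathbf 1\quad\text{and}\quad\beta:=(2+W)^{-1/2}. \tag{5.1}
$$
By the Sherman–Morrison formula, the matrix in (4.1) is then
$$
\mathbf N=\bigl(\mathbf M+\tfrac12\mathbf J\bigr)^{-1}=2(u\mathbf I-\mathbf S)^{-1},\qquad\text{where}\quad u:=2t+2,\quad\mathbf S:=2(\mathbf A+\mathbf I)-\mathbf J. \tag{5.2}
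$$
The matrix $\mathbf S$ is the identity minus the Seidel matrix of $G$. Its diagonal entries are $1$ and all its entries are $\pm1$. Both $\mathbf S$ and $\mathbf S^2$ thus have constant diagonal, however irregular $G$ may be. This forces the diagonal of $\mathbf N$ to be nearly constant:

**Lemma 5.1.** *For the choice (5.1), condition (4.2) holds for some $q\leq4/u$, with $V\leq1/4$ and $V\|\mathbf N\|\leq1/4$.*

*Proof.* Let $\sigma$ be the largest eigenvalue of $\mathbf S$, so that $1\leq\sigma\leq n$, and set $k:=u-\sigma$. Since $u\geq n+1$,
$$
k\geq1,\qquad n-\sigma\leq k-1,\qquad\|\mathbf N\|=2/k. \tag{5.3}
$$
Let $\mathbf Z:=\mathbf S^2(u\mathbf I-\mathbf S)^{-1}$. The identity $u^2(u\mathbf I-\mathbf S)^{-1}=u\mathbf I+\mathbf S+\mathbf Z$ gives
$$
\mathbf N_{ii}=\frac2{u^2}\bigl(u+1+\mathbf Z_{ii}\bigr).
$$
Both $\mathbf Z$ and $\mathbf S^2/k-\mathbf Z$ are positive semidefinite, and $\sigma^2/k$ is an eigenvalue of $\mathbf Z$. Since $(\mathbf S^2)_{ii}=n$, it follows that
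$$
0\leq\mathbf Z_{ii}\leq\frac nk\qquad\text{and}\qquad\sum_i\mathbf Z_{ii}\geq\frac{\sigma^2}k. \tag{5.4}
$$
We can hence write $\mathbf N_{ii}=q(1-\varepsilon_i)$ with
$$
q:=\frac2{u^2}\Bigl(u+1+\frac nk\Bigr)\leq\frac4u,\qquad\varepsilon_i:=\frac{n/k-\mathbf Z_{ii}}{u+1+n/k}\geq0.
$$
The denominator of $\varepsilon_i$ is at least $n(k+1)/k$. Therefore, by (5.3) and (5.4),
$$
\varepsilon_i\leq\frac1{k+1}\leq\frac12\qquad\text{and}\qquad\sum_i\varepsilon_i\leq\frac{n^2-\sigma^2}{n(k+1)}\leq\frac{2(k-1)}{k+1}.
$$
Multiplying these bounds and using $(k+1)^2\geq8(k-1)$ gives
$$
V\leq\frac{2(k-1)}{(k+1)^2}\leq\frac14.
$$
Finally, since $(k+1)^2\geq4k$,
$$
V\|\mathbf N\|\leq\frac{4(k-1)}{k(k+1)^2}\leq\frac{k-1}{k^2}\leq\frac14.\qquad∎
$$

**Proposition 5.2.** *Let $G$ be a graph on $n\geq3$ vertices. If $t>\lambda_1(G)$ and $t\geq(n-1)/2$, then $F_G(t)>0$.*

*Proof.* With the choice (5.1), we have $\mathbf 1^{\mathsf T}z=n\beta$ and $\mathbf 1^{\mathsf T}w=\beta W$. Further, $W\geq\sum_i\mathbf R_{ii}\geq n/t$. Using $\|w\|^2\geq(\mathbf 1^{\mathsf T}w)^2/n$ and $\beta^{-2}=2+W$, we obtain
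$$
\frac{\mathbf 1^{\mathsf T}w}{\|w\|^2}\leq\frac n{\beta W}=n\beta\Bigl(1+\frac2W\Bigr)\leq\beta(n+2t)\leq2u\beta.
$$
Proposition 4.1 applies by Lemma 5.1, and yields
$$
F_G(t)\geq n\beta-\frac13\cdot\frac14\cdot\frac4u\cdot n\cdot2u\beta=\frac{n\beta}3>0.\qquad∎
$$

### 5.2. Consequences for reconstruction

*Proof of Theorem 2.1.* Let $(G,H)$ be a counterexample and let $t:=\lambda_1(H)$. Then $t>\lambda_1(G)$, and $F_G(t)=0$ by Proposition 3.3. Proposition 5.2 hence forces $t<(n-1)/2$. Thus both graphs in any counterexample have largest eigenvalue below $(n-1)/2$. ∎

*Proof of Corollary 2.2.* If $e(G)\geq\frac12\binom n2$, then $\lambda_1(G)\geq\mathbf 1^{\mathsf T}\mathbf A\mathbf 1/n\geq(n-1)/2$, so Theorem 2.1 applies. At least one of $G$ and $\overline G$ has this many edges. ∎

*Proof of Corollary 2.3.* The function $\Phi_G$ vanishes at $\lambda_1(G)$ by Lemma 3.2. It is positive at all larger arguments by (3.2) and Proposition 5.2. The formula now follows by integrating $\phi_G'=\sum_i\phi_{G-i}$ from the root $\lambda_1(G)$. ∎

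*Proof of Corollary 2.5.* The statement is unchanged when both graphs are replaced by their complements, so we may assume that $e(\overline G)\geq\frac12\binom n2$. Corollary 2.2 gives $\phi_{\overline G}=\phi_{\overline H}$, and Theorem 2.4 then gives $\phi_G=\phi_H$. ∎

## 6. Graphs with a spectral gap — Proof of Theorem 2.6

### 6.1. Positivity

We now apply Proposition 4.1 with a multiple of the Perron vector.

**Proposition 6.1.** *Let $G$ have maximum degree $\Delta\geq1$ and largest eigenvalue $\lambda$. If $t>\lambda$ and $g:=t-\lambda_2(G)$ satisfies $g\geq3n\Delta\lambda^{-3/2}$, then $F_G(t)>0$.*

*Proof.* Let $v_1,\ldots,v_n$ be orthonormal eigenvectors for the eigenvalues $\lambda_k=\lambda_k(G)$, with $v_1$ nonnegative. Put $\delta:=t-\lambda$ and $z:=(\lambda\sqrt\delta/t)\,v_1$, and define $w$ and $\mathbf N$ by (4.1). Then
$$
w=\frac z\delta\qquad\text{and}\qquad\frac{\mathbf 1^{\mathsf T}w}{\|w\|^2}=\frac{t^2}{\lambda^2}\,\mathbf 1^{\mathsf T}z. \tag{6.1}
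$$
The eigenvalues of $\mathbf N$ are $(t+\lambda)/t^2$ and $1/(t-\lambda_k)$ for $k\geq2$. Since $g\leq2t$, it follows that $\|\mathbf N\|\leq4/g$.

Using $t^2\mathbf R=t\mathbf I+\mathbf A+\mathbf A^2\mathbf R$ and $\mathbf A_{ii}=0$, we find that
$$
\mathbf N_{ii}=\frac1t+\frac1{t^2}\sum_{k\geq2}\frac{\lambda_k^2\,v_k(i)^2}{t-\lambda_k}.
$$
Here $\sum_k\lambda_k^2v_k(i)^2=d_i\leq\Delta$. Hence $1/t\leq\mathbf N_{ii}\leq(1+\zeta)/t$, where $\zeta:=\Delta/(tg)$. Taking $q:=(1+\zeta)/t$ gives
$$
0\leq\varepsilon_i\leq\frac\zeta{1+\zeta},\qquad V\leq n\zeta^2,\qquad Vq\leq\frac{n\zeta^2}t.
$$
Since $\lambda\leq\Delta\leq n$, the assumption on $g$ implies that $g\geq3$ and $n\zeta^2\leq1/9$. In particular, $\varepsilon_i<1/2$ and $V\|\mathbf N\|\leq4/27<1/3$.

The vector $z$ may have zero entries if $G$ is disconnected. We therefore apply Proposition 4.1 to $z+\eta\mathbf 1$, with the same $q$, and let $\eta\downarrow0$. This is allowed because the perturbation only decreases the diagonal of $\mathbf N$, while the two strict inequalities above persist for small $\eta$. By (6.1), the result is
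$$
F_G(t)\geq\Bigl(1-\frac{n^2\zeta^2t}{3\lambda^2}\Bigr)\mathbf 1^{\mathsf T}z=\Bigl(1-\frac{n^2\Delta^2}{3t\lambda^2g^2}\Bigr)\mathbf 1^{\mathsf T}z\geq\frac{26}{27}\,\mathbf 1^{\mathsf T}z>0.\qquad∎
$$

### 6.2. Transferring the gap

Proposition 6.1 concerns the member of a counterexample with the smaller largest eigenvalue. The next lemma handles the case where the gap is known for the other member.

**Lemma 6.2.** *Let $(G,H)$ be a counterexample, and put $t:=\lambda_1(H)$ and $\gamma:=t-\lambda_2(H)$. If $\gamma\geq64\sqrt n$, then $\lambda_1(G)\geq t/2$ and $t-\lambda_2(G)\geq\gamma/2$.*

*Proof.* Set
$$
m:=\lfloor(n-1)/2\rfloor\geq n/4,\qquad a:=\frac\gamma{4t}\leq\frac12,\qquad\eta:=n(1-2a)^m.
$$
The numbers $s_j:=(1+\lambda_j(G)/t)/2$ lie in $[0,1]$. Of the corresponding numbers for $H$, one equals $1$ and the others lie in $[0,1-2a]$.

By Lemma 3.1 and Newton's identities, the two spectra have the same power sums up to order $n-1$. Consequently,
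$$
\sum_js_j^m\leq1+\eta\qquad\text{and}\qquad\sum_js_j^{2m}\geq1.
$$
It follows that $s_1^m\geq1/(1+\eta)\geq1-\eta$, and then that $s_2^m\leq2\eta$.

Since $t\leq n$, we have $ma\geq\gamma/16$. Hence,
$$
(1+a)^m\geq e^{ma/2}\geq e^{\gamma/32}\geq\frac{\gamma^2}{2048}\geq2n.
$$
This gives
$$
2\eta\leq(1+a)^m(1-2a)^m\leq(1-a)^m\leq e^{-\gamma/16}\leq\tfrac12.
$$
We conclude that $s_2\leq1-a$ and $s_1\geq s_1^m\geq3/4$. These inequalities are equivalent to $t-\lambda_2(G)\geq\gamma/2$ and $\lambda_1(G)\geq t/2$, respectively. ∎

*Proof of Theorem 2.6.* Suppose that one of the graphs in a counterexample $(G,H)$ satisfies the hypothesis, and let $t:=\lambda_1(H)$. By Lemma 3.1, both graphs have the same maximum degree $\Delta$.

If $G$ satisfies the hypothesis, then Proposition 6.1 applies directly, since $t>\lambda_1(G)$. If $H$ does, then $\gamma:=t-\lambda_2(H)\geq64n\Delta t^{-3/2}$. This is at least $64\sqrt n$, because $t\leq\Delta\leq n$. Lemma 6.2 therefore gives
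$$
t-\lambda_2(G)\geq\frac{32\,n\Delta}{t^{3/2}}\geq\frac{32\,n\Delta}{(2\lambda_1(G))^{3/2}}\geq\frac{3n\Delta}{\lambda_1(G)^{3/2}},
$$
so Proposition 6.1 applies again. In both cases $F_G(t)>0$, which contradicts Proposition 3.3. ∎

## References

[1] D. Cvetković and M. Lepović. Seeking counterexamples to the reconstruction conjecture for the characteristic polynomial of graphs and a positive result. *Bull. Acad. Serbe Sci. Arts, Cl. Sci. Math. Nat.*, 1998.

[2] I. Gutman and D. Cvetković. The reconstruction problem for characteristic polynomials of graphs. *Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz.*, 1975.

[3] E. M. Hagos. The characteristic polynomial of a graph is reconstructible from the characteristic polynomials of its vertex-deleted subgraphs and their complements. *Electron. J. Combin.*, 2000.

[4] M. Keller, D. Lenz, and R. K. Wojciechowski. *Graphs and Discrete Dirichlet Spaces*. Springer, 2021.

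[5] A. J. Schwenk. Spectral reconstruction problems. *Ann. New York Acad. Sci.*, 1979.

[6] I. Sciriha and Z. Stanić. The polynomial reconstruction problem: The first 50 years. *Discrete Math.*, 2023.

[7] S. K. Simić and Z. Stanić. The polynomial reconstruction of unicyclic graphs is unique. *Linear Multilinear Algebra*, 2007.

[8] S. K. Simić and Z. Stanić. On the polynomial reconstruction of graphs whose vertex-deleted subgraphs have spectra bounded from below by −2. *Linear Algebra Appl.*, 2008.

[9] S. K. Simić and Z. Stanić. Polynomial reconstruction of signed graphs. *Linear Algebra Appl.*, 2016.

[10] T. J. Spier. Efficient reconstruction of the characteristic polynomial. Preprint, 2025.

[11] W. T. Tutte. All the king's horses. A guide to reconstruction. In *Graph Theory and Related Topics*. Academic Press, 1979.

[12] Z. Xiang. Almost all graphs are determined by their generalized spectrum. arXiv:2610.11047, 2026.
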